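\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\SI}{\Sigma}
\newcommand{\dd}{\diamondsuit}
\newcommand{\eps}{\varepsilon}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[S-holomorphicity and Dirac operators for arbitrary weights]
{S-holomorphicity and discrete Dirac operators for arbitrary Ising weights on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

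\begin{abstract}
Cimasoni characterised the s-holomorphic functions on a weighted surface graph through the Kac-Ward and Kasteleyn operators and, for isoradial graphs with critical weights, through a discrete $\bar\partial$-operator. We remove the assumptions of isoradiality and criticality. Every non-separable graph on a closed oriented surface of genus $g\ge1$, with any weights in $(0,1)$, is realised by tangential quadrilaterals in a similarity surface with at most $g-1$ cone points, whose angles are odd multiples of $2\pi$. The $\bar\partial$-criterion holds on the resulting Riemann surface, for all spin structures. We also determine exactly which cone angles can be prescribed. The answer does not depend on the weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\G$ be a finite graph with coupling constants $J_e>0$. The Ising model at inverse temperature $\beta>0$ gives a configuration $\sigma\in\{\pm1\}^{V(\G)}$ a probability proportional to $\exp(\beta\sum_{e=uv}J_e\sigma_u\sigma_v)$. It is encoded by the weights $x_e=\tanh(\beta J_e)\in(0,1)$, which we write as $x_e=\tan(\theta_e/2)$. On planar isoradial graphs with critical weights, Chelkak and Smirnov~\cite{CS} proved the conformal invariance of its fermionic observables by means of \emph{s-holomorphic} functions.

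Cimasoni~\cite{Ci2} extended this notion to all weighted graphs on an oriented surface $\SI$. His main theorem identifies s-holomorphic functions with null vectors of the Kac-Ward operator of $\G$, of the Kasteleyn operator of an associated bipartite graph $C_\G$, and of a discrete $\bar\partial$-operator in the sense of~\cite{Ci1}. Only the last criterion involves a complex structure on $\SI$, and it comes with a strong hypothesis: the rhombi of half-angles $\theta_e$ must form a flat surface whose cone angles are odd multiples of $2\pi$. This fails for almost all weights.

In the plane, a substitute for rhombi is known. Chelkak's \emph{s-embeddings}~\cite{Ch1,Ch2} are tilings by tangential quadrilaterals; the case of circle patterns was found independently by Lis~\cite{Lis}. They are instances of the \emph{t-embeddings} of Kenyon, Lam, Ramassamy and Russkikh~\cite{KLRR} and of Chelkak, Laslier and Russkikh~\cite{CLR}, on which a Kasteleyn operator becomes a $\bar\partial$-operator. The difficulty is to find such a tiling when the weights are given. This has been done for finite planar graphs~\cite{KLRR} (see also~\cite{Ga,BLR} for planar t-embeddings) and for critical biperiodic Ising models~\cite[Lemma~2.3]{Ch2}. Moreover, \cite{KLRR} constructs periodic t-embeddings from the spectral curve of a biperiodic dimer model, which gives a form of the $\bar\partial$-criterion in genus one. In higher genus, Basok~\cite{Bas} studies t-embeddings in flat surfaces with cone points, the weights being read from the embedding.

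We know of no existence theorem for prescribed Ising weights in genus $g\ge2$. There is a new obstacle in this case. The solutions from which a tiling would be built must have zeros, and the tiling may fold near them. We show that the zeros can always be confined to vertices, where they become cone points.

\subsection{Statement of the results}

Let $\G$ be cellularly embedded in a closed connected oriented surface $\SI$ of genus $g$, with dual $\G^*$. The \emph{quad-graph} $Q$ has vertex set $\Lambda=V(\G)\sqcup V(\G^*)$, and one edge for each corner of each face of $\G$. Its faces, the \emph{quads}, correspond to the edges of $\G$ and form a set $\dd$. We call $\G$ \emph{non-separable} if no cycle of length two in $Q$ separates $\SI$. A separating cycle of length two divides $\G$ into two subgraphs, each with an edge, that share only one vertex. Hence every loopless $2$-connected graph is non-separable.

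A \emph{realisation} of $(\G,x)$ gives each quad the shape of a tangential quadrilateral of the right weight. These quadrilaterals, glued by similarities, must close up around each $v\in\Lambda$ with a total angle $2\pi n_v$, where $n_v$ is odd (Definition~\ref{def:real}). A realisation makes $\SI$ a Riemann surface, and $n_v=1$ for all but at most $g-1$ vertices. The isoradial embeddings of~\cite{Ci2} are the realisations by rhombi.

Our main result is the following (Theorem~\ref{thm:main}).

\begin{thmintro}
Let $\G\subset\SI$ be non-separable, with $g\ge1$. Then $(\G,x)$ has a realisation for every $x\in(0,1)^{E(\G)}$. Given a realisation and a spin structure, there are explicit injective $\R$-linear maps $S,T,T'$ such that the following are equivalent for $F\in\C^\dd$:
\begin{enumerate}
\item[(i)] $e^{i\pi/4}F$ is s-holomorphic;
\item[(ii)] $S(F)$ is annihilated by the Kac-Ward operator of $\G$;
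\item[(iii)] $T(F)$ is annihilated by the Kasteleyn operator of $C_\G$;
\item[(iv)] $T'(F)$ is annihilated by the discrete $\bar\partial$-operator of the realisation.
\end{enumerate}
\end{thmintro}

The equivalence of (i), (ii) and (iii) is Cimasoni's. Once a realisation is available, (iv) follows from a local computation modelled on~\cite{Ch2,Ci2,KLRR}. What is new is the existence of the realisation, and we prove a more precise statement (Theorem~\ref{thm:real}). For $U\subset\Lambda$, let $N(U)$ be the set of quads with a vertex in $U$, and write $n(U)=\sum_{v\in U}n_v$.

\begin{thmintro}
For any surface graph $\G\subset\SI$ and any odd positive integers $(n_v)_{v\in\Lambda}$, the following are equivalent:
\begin{enumerate}
\item[(a)] some weight system has a realisation with cone angles $2\pi n_v$;
\item[(b)] $n(\Lambda)=|\dd|$, and $n(U)<|N(U)|$ whenever $\emptyset\ne U\subsetneq\Lambda$;
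\item[(c)] every $x\in(0,1)^{E(\G)}$ has a realisation with cone angles $2\pi n_v$.
\end{enumerate}
In that case, these realisations of $(\G,x)$ form a complex analytic set of pure dimension $2g-1$, and the shape of any one quad can be prescribed freely among the shapes of its weight.
\end{thmintro}

The remaining restrictions cannot simply be dropped (Proposition~\ref{prop:sharp}). There are no realisations on the sphere, some separable graphs have none, and at high temperature the gluing maps cannot all be isometries.

\subsection{Organisation of the article}

Section~\ref{sec:def} introduces realisations and the three operators. Section~\ref{sec:real} proves the second theorem by a degree argument. Section~\ref{sec:comb} shows that (b) has a solution on every non-separable graph of positive genus. Section~\ref{sec:dirac} deduces the first theorem and discusses its hypotheses.

\section{The tilings and operators involved}
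\label{sec:def}

We first recall what we need from~\cite{Ci2}. We then describe tangential quadrilaterals, the surfaces glued from them, and the $\bar\partial$-operator on these surfaces. All weights lie in $(0,1)$, so that $\theta_e\in(0,\pi/2)$. Loops and multiple edges are allowed.

\subsection{The Kac-Ward and Kasteleyn operators}

The graph $Q$ is bipartite, its vertices being \emph{primal} or \emph{dual}. Join the centre $z_e$ of each quad to its four vertices. This triangulates $\SI$, and $C_\G$ is the dual graph of the triangulation. A triangle is \emph{black} if its counterclockwise boundary runs from its primal vertex directly to its dual vertex, and \emph{white} otherwise. These two classes $B$ and $W$ make $C_\G$ bipartite. An edge $\eps$ of $C_\G$ has weight $y_\eps=1$ if it crosses an edge of $Q$. It has weight $\cos\theta_e$ (resp.\ $\sin\theta_e$) if it crosses a segment from $z_e$ to a primal (resp.\ dual) vertex.

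A \emph{Kasteleyn orientation} is a map $\omega\colon E(C_\G)\to\{\pm1\}$ whose product around each face of length $2m$ is $(-1)^{m+1}$. A \emph{cocycle} is a $\C^*$-valued function on oriented edges that is inverted by reversal and has product $1$ around each face. For a cocycle $\varphi$ on $C_\G$, the Kasteleyn operator $\C^B\to\C^W$ is
\[
(K^{\omega,\varphi}f)(w)=\sum_{\eps=(w,b)}\varphi(\eps)\,\omega(\eps)\,y_\eps\,f(b).
\]

Fix a Riemannian metric on $\SI$ and a spin structure, given by a vector field $\lambda$ whose zeros have even index and lie off $\G$. Let $\EE$ be the set of oriented edges of $\G$. For a cocycle $\chi$ on $\G$, the Kac-Ward operator on $\C^\EE$ is
\[
(\KW^\chi f)(e)=f(e)-\chi(e)x_e\sum_{e'}\exp\big(\tfrac i2\alpha_\lambda(e,e')\big)f(e').
\]
Here $e'\neq\bar e$ runs over the edges leaving the endpoint of $e$, and $\alpha_\lambda(e,e')$ is the rotation relative to $\lambda$ of the path from $z_e$ to $z_{e'}$. Trivial cocycles are omitted from the notation.

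Let $a_e$ be the angle from $\lambda$ to $e$ at $z_e$. A function $F\in\C^\dd$ is \emph{s-holomorphic} if
\[
\Pr\big(F(z_e);[ie^{i(a_e+\theta_e)}]^{-1/2}\big)
=\Pr\big(F(z_{e'});[ie^{i(a_{e'}-\theta_{e'})}]^{-1/2}\big)\,
e^{\frac i2(\beta_e-\theta_e-\theta_{e'})}
\]
whenever $e'$ follows $e$ counterclockwise around their common origin. In this formula, $\beta_e=\pi+\alpha_\lambda(\bar e,e')$, and $\Pr(\cdot\,;u)$ is the orthogonal projection onto $u\R$. We only use these notions through the following result.

\begin{theorem}[{Cimasoni~\cite[Theorems 3.1 and 4.2]{Ci2}}]
\label{thm:cim}
Let $\omega$ be a Kasteleyn orientation corresponding to $\lambda$. There are an explicit $\R$-linear injection $S\colon\C^\dd\to\C^\EE$ and an explicit $\R$-linear isomorphism $T\colon\C^\dd\to\R^B$ such that
\[
e^{i\pi/4}F\text{ is s-holomorphic}\iff\KW(SF)=0\iff K^\omega(TF)=0.
\]
If cocycles $\chi$ on $\G$ and $\varphi$ on $C_\G$ define the same class in $H^1(\SI;\C^*)$, then $\KW^\chi$ is invertible if and only if $K^{\omega,\varphi}$ is.
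\end{theorem}

\subsection{Tangential quadrilaterals}

The formulas of this subsection are essentially Chelkak's~\cite{Ch1,Ch2}. We include the short proofs.

Let $\alpha_1,\dots,\alpha_4>0$ have sum $\pi$, with indices taken modulo $4$. Consider four triangles of the same height $\rho$, the $j$th having base angles $\alpha_j$ and $\alpha_{j+1}$. Their apex angles add up to $2\pi$, and they fit around a common apex $O$. Their union is a counterclockwise quadrilateral $A_1A_2A_3A_4$ with angles $2\alpha_j$, and
\begin{equation}\label{eq:len}
|A_j-O|=\frac{\rho}{\sin\alpha_j},\qquad
|A_{j+1}-A_j|=\frac{\rho\sin(\alpha_j+\alpha_{j+1})}{\sin\alpha_j\sin\alpha_{j+1}}.
\end{equation}
We call it a \emph{tangential quadrilateral}. As in~\cite{Ch2}, it need not be convex. The vertices $A_1,A_3$ are primal, and the \emph{weight} of the quadrilateral is $\tan(\theta/2)$, where $\theta\in(0,\pi/2)$ is given by
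\begin{equation}\label{eq:theta}
\tan^2\theta=\frac{\sin\alpha_1\sin\alpha_3}{\sin\alpha_2\sin\alpha_4}.
\end{equation}
For a rhombus, this is the critical weight. In general we have
\begin{equation}\label{eq:spoke}
(A_j-O)^2=(A_j-A_{j-1})(A_j-A_{j+1})\cdot
\begin{cases}\cos^2\theta&\text{for $j$ odd,}\\ \sin^2\theta&\text{for $j$ even.}\end{cases}
\end{equation}
Indeed, the arguments agree because $A_jO$ bisects the angle at $A_j$. The moduli agree by~\eqref{eq:len}, \eqref{eq:theta} and Ptolemy's identity
$\sin(\alpha_1+\alpha_2)\sin(\alpha_2+\alpha_3)=\sin\alpha_1\sin\alpha_3+\sin\alpha_2\sin\alpha_4$.

The shapes of a given weight are parametrised by the upper half-plane $\HH$. For $p\in\HH$, set
\[
(t_0,\dots,t_4)=\big(0,\theta,\tfrac\pi2,\tfrac\pi2+\theta,\pi\big),\qquad
X_j=\cos t_j+p\sin t_j,\qquad r_j=X_j/X_{j-1}.
\]
We write $\Log$ for the principal logarithm.

\begin{lemma}\label{lem:shape}
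The numbers $r_j$ lie in $\HH$, and $\sum_{j=1}^4\Log r_j=i\pi$. The map $(\theta,p)\mapsto(\alpha_j=\arg r_j)_j$ is a bijection from $(0,\pi/2)\times\HH$ onto the positive quadruples of sum $\pi$. The corresponding quadrilateral has weight $\tan(\theta/2)$, and $|A_{j+1}-A_j|=|r_j|^2|A_j-A_{j-1}|$.
\end{lemma}

\begin{proof}
The argument of $\cos t+p\sin t$ increases strictly from $0$ to $\pi$ on $[0,\pi]$, and $X_4=-X_0$. This gives the first sentence. Put $t_5=\pi+\theta$, so that $X_5=-X_1$. From $\Im(X_k\overline{X_j})=\Im p\,\sin(t_k-t_j)$ we get
\[
\sin\alpha_j=\frac{\Im p\,\sin(t_j-t_{j-1})}{|X_{j-1}X_j|},\qquad
\sin(\alpha_j+\alpha_{j+1})=\frac{\Im p}{|X_{j-1}X_{j+1}|}.
\]
These formulas imply~\eqref{eq:theta}. With~\eqref{eq:len}, they give $|A_{j+1}-A_j|=\rho|X_j|^2/(\Im p\sin\theta\cos\theta)$. Finally,
\[
\arg p=\alpha_1+\alpha_2,\qquad |p|\tan\theta=\frac{\sin\alpha_1}{\sin\alpha_2},\qquad
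\frac{\tan\theta}{|p|}=\frac{\sin\alpha_3}{\sin\alpha_4}.
\]
These equations have a unique solution $(\theta,p)$ for each quadruple. They also determine the quadruple from $(\theta,p)$, since two positive angles with a given sum less than $\pi$ are determined by the ratio of their sines.
\end{proof}

\subsection{Realisations}

Each quad has four \emph{sectors}, one at each of its corners. We number them counterclockwise, starting at a primal one. A sector $a$ lies in a quad $z(a)$ and at a vertex $v(a)$. Given $\theta\in(0,\pi/2)^\dd$ and $p\in\HH^\dd$, we thus obtain a number $r_a\in\HH$ for each sector. It depends holomorphically on $p_{z(a)}$.

\begin{definition}\label{def:real}
Let $(n_v)_{v\in\Lambda}$ be odd positive integers. A \emph{realisation} of $(\G,x)$ with \emph{cone angles} $2\pi n_v$ is a point $p\in\HH^\dd$ such that
\begin{equation}\label{eq:glue}
\sum_{v(a)=v}\Log r_a=i\pi n_v\qquad\text{for all }v\in\Lambda.
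\end{equation}
\end{definition}

To interpret this, glue the quadrilaterals along their sides by orientation-preserving similarities. By Lemma~\ref{lem:shape}, crossing the sector $a$ clockwise around $v(a)$ multiplies the side length by $|r_a|^2$. So the real part of~\eqref{eq:glue} says that the quadrilaterals around $v$ close up without dilation, and the imaginary part says that their total angle is $2\pi n_v$.

Away from the vertices with $n_v>1$, the surface $\SI$ therefore has an atlas with transition maps $\zeta\mapsto c\zeta+c'$, that is, a \emph{similarity structure}. A neighbourhood of $v$ is an $n_v$-fold branched cover of a disc, so the complex structure extends to all of $\SI$. Summing~\eqref{eq:glue} gives $n(\Lambda)=|\dd|$, which by Euler's formula reads
\begin{equation}\label{eq:GB}
\sum_{v\in\Lambda}(n_v-1)=2g-2.
\end{equation}
In particular, there are at most $g-1$ cone points.

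\begin{example}
Take the square lattice modulo its translations, with parameters $\theta,\theta'$. Here $r_1r_3$ equals $h_\theta(p)=\cos2\theta+\frac12(p-p^{-1})\sin2\theta$, and~\eqref{eq:glue} reduces to $h_\theta(p)h_{\theta'}(p')=-1$. The rhombi $p=p'=i$ solve this only on the critical line $\theta+\theta'=\pi/2$. As $h_{\theta'}$ maps $\HH$ onto $\HH$, there is a solution $p'$ for all $\theta,\theta'$ and $p$.
\end{example}

\subsection{The discrete Dirac operator}

Fix a realisation, and place each $z_e$ at the point $O$ of its quadrilateral. For each triangle $t\in B\cup W$, choose a chart $\zeta_t$ of the similarity structure on $t$. Across an edge $\eps=(w,b)$ of $C_\G$, the derivative $d\zeta_b/d\zeta_w$ is a non-zero constant. Let $\eps^*$ be the side crossed by $\eps$, oriented with $w$ on its left.

\begin{definition}
A \emph{discrete spin structure} is a cocycle $\varphi$ on $C_\G$ with $\varphi(\eps)^2=d\zeta_b/d\zeta_w$ for all $\eps=(w,b)$. Its \emph{discrete $\bar\partial$-operator} $\bar\partial^\varphi\colon\C^B\to\C^W$ is
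\[
(\bar\partial^\varphi f)(w)=\frac1{2i\operatorname{Area}\zeta_w(w)}
\sum_{\eps=(w,b)}\varphi(\eps)f(b)\int_{\eps^*}d\zeta_w.
\]
\end{definition}

In words, the spinor $f(b)(d\zeta_b)^{1/2}$ is rewritten in the chart $\zeta_w$, and its $\bar\partial$-derivative on $w$ is computed by Green's formula. For rhombi and isometric charts, this is the operator of~\cite[Section~2.6]{Ci2}, up to a non-zero factor in each row.

\section{Realisations with prescribed cone angles}
\label{sec:real}

In this section we solve the equations~\eqref{eq:glue}. We start from quadrilaterals that have the right angle sums, but the wrong weights and a dilation around each vertex. We then deform the weights and the dilations. To prevent degeneration along the way, we impose $n_v-1$ auxiliary linear conditions at each vertex.

Call a family $(n_v)_{v\in\Lambda}$ of odd positive integers \emph{admissible} if $n(\Lambda)=|\dd|$ and $n(U)<|N(U)|$ for all $\emptyset\neq U\subsetneq\Lambda$.

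\begin{theorem}\label{thm:real}
Let $(\G,x)\subset\SI$ be a weighted surface graph, and let $(n_v)$ be odd positive integers. Then $(\G,x)$ has a realisation with cone angles $2\pi n_v$ if and only if $n$ is admissible. In that case, these realisations form an analytic subset of $\HH^\dd$ of pure dimension $2g-1$, which each coordinate $p_z$ maps onto $\HH$.
\end{theorem}

\subsection{Angle structures}

As in the theory of circle patterns (see e.g.~\cite{Ri}), we first consider the linear part of the problem. An \emph{angle structure} is a family of numbers $\alpha_a>0$, indexed by the sectors, with sum $\pi$ in each quad and sum $\pi n_v$ at each vertex $v$.

\begin{lemma}\label{lem:angle}
An angle structure exists if and only if $n$ is admissible.
\end{lemma}

\begin{proof}
Given an angle structure, $\pi n(U)$ is the sum of the $\alpha_a$ with $v(a)\in U$. This equals $\pi|\dd|$ for $U=\Lambda$. For $\emptyset\ne U\subsetneq\Lambda$ it is less than $\pi|N(U)|$, because $Q$ is connected and so some quad has vertices both in and outside $U$.

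Conversely, let $n$ be admissible and fix a sector $a_0$. Take $n_v$ copies of each vertex $v$, with one copy fewer for $v(a_0)$. By admissibility and Hall's marriage theorem, these copies can be matched bijectively with the quads other than $z(a_0)$, each copy with an incident quad. Hence there is a set of sectors that contains $a_0$, has one element in each quad, and has $n_v$ elements at each $v$. Average the indicator functions of these sets over $a_0$, and multiply by $\pi$.
\end{proof}

\subsection{Linear conditions forcing oscillation}

We identify $\R^d$ and $\C^d$ with the spaces of sequences $(y_j)_{j\in\Z}$ such that $y_{j+d}=-y_j$. After its zeros are deleted, a non-zero real sequence of this kind has an odd number of sign changes per period of $d$ steps. For odd $n\geq1$, call a linear map $L\colon\R^d\to\R^{n-1}$ \emph{oscillating} if every non-zero element of its kernel has at least $n$ sign changes per period. We extend such maps $\C$-linearly. The next lemma adapts the classical Sturm--Hurwitz argument.

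\begin{lemma}\label{lem:sturm}
Let $n$ be odd, and let $Y\in\C^d$ have non-zero entries $Y_j=|Y_j|e^{i\psi_j}$, where $0<\psi_{j+1}-\psi_j<\pi$ and $\psi_{j+d}=\psi_j+\pi n$. Then there is an oscillating map $L\colon\R^d\to\R^{n-1}$ with $L(Y)=0$.
\end{lemma}

\begin{proof}
For $s\in[\psi_j,\psi_{j+1}]$, there are unique $u_j(s),u'_j(s)\ge0$ with $e^{is}=u_j(s)Y_j+u'_j(s)Y_{j+1}$. Given a sequence $y$, put $\hat y(s)=u_j(s)y_j+u'_j(s)y_{j+1}$ on this interval. Then $\hat y$ is continuous, $\hat y(s+\pi n)=-\hat y(s)$, and $\hat Y(s)=e^{is}$. Let the $n-1$ components of $L(y)$ be
\[
\int_0^{\pi n}\hat y(s)\cos(ks/n)\,ds,\qquad \int_0^{\pi n}\hat y(s)\sin(ks/n)\,ds,\qquad k=1,3,\dots,n-2.
\]
Since $n\pm k$ is even and non-zero, $L(Y)=0$.

Suppose that a real $y\ne0$ has $m<n$ sign changes per period. Then $m$ is odd and $m\le n-2$. On each interval above, $\hat y$ is a non-negative combination of $y_j$ and $y_{j+1}$, and also a linear combination of $\cos s$ and $\sin s$. So it changes sign there only if $y_jy_{j+1}<0$, and then exactly once. Thus $\hat y$ has $m$ sign changes per period, say at $s_1,\dots,s_m$; if a change occurs across an interval of zeros, take any point of that interval. Put $P(s)=\prod_{l=1}^m\sin((s-s_l)/n)$. Then $\hat yP$ has constant sign and is not identically zero, so $\int_0^{\pi n}\hat yP\ne0$. But $P$ is a linear combination of the test functions defining $L$. Hence $L(y)\ne0$.
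\end{proof}

\subsection{Compactness}

For $v\in\Lambda$, list the sectors at $v$ clockwise as $a_1,\dots,a_d$. Define $Y^v\in\C^d$ by $Y^v_0=1$ and $Y^v_j=r_{a_1}\cdots r_{a_j}$ for $0<j<d$. Fix an oscillating map $L_v\colon\R^d\to\R^{n_v-1}$ for each $v$. Given $\theta\in(0,\pi/2)^\dd$ and $\mu\in\R^\Lambda$, we consider the following system for $p\in\HH^\dd$:
\begin{equation}\label{eq:sys}
\sum_{v(a)=v}\Log r_a=i\pi n_v+\mu_v,\qquad L_v(Y^v)=0\qquad(v\in\Lambda).
\end{equation}

The key point is that if one quad does not degenerate, then none does. Counting sign changes to exclude degenerate faces is familiar from proofs of Tutte's embedding theorem, such as~\cite{GGT}. Here the count must also handle cone points, and ratios that tend to $0$ or $\infty$.

\begin{proposition}\label{prop:compact}
Let $n$ be admissible and $z_0\in\dd$. Let $(\theta^k,\mu^k,p^k)$ be a sequence of solutions of~\eqref{eq:sys} such that $\theta^k$, $\mu^k$ and $p^k_{z_0}$ converge in $(0,\pi/2)^\dd$, $\R^\Lambda$ and $\HH$ respectively. Then a subsequence of $p^k$ converges in $\HH^\dd$.
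\end{proposition}

\begin{proof}
Pass to a subsequence along which all $p_z$ and $r_a$ converge in the Riemann sphere, each $\arg r_a$ tends to some $\alpha_a\in[0,\pi]$, and each $Y^v/\|Y^v\|$ converges. Call a quad $z$ \emph{flat} if $\lim p_z\in\R\cup\{\infty\}$. In a quad that is not flat, such as $z_0$, all $r_a$ have limits in $\HH$. Let $\mathcal F$ be the set of flat quads, and assume that $\mathcal F\neq\emptyset$.

\smallskip\noindent\emph{Charges.}
Give a sector the charge $1$ if $r_a$ tends to a negative real number, the charge $\frac12$ if $r_a$ tends to $0$ or $\infty$, and the charge $0$ otherwise. In a flat quad, $(X_j)_j$ converges projectively to $(\sin(t_j-\tau))_j$ for some $\tau\in[0,\pi)$, where the $t_j$ take their limiting values. If $\tau$ is none of the $t_j$, then one ratio has a negative limit and three have positive limits. Otherwise one ratio tends to $0$, one tends to $\infty$, and two have positive limits. So each flat quad has total charge $1$, and the other quads have none.

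Let $c(v)$ be the total charge at $v$. Let $\pi b(v)$ be the sum of the $\alpha_a$ over the sectors at $v$ that lie in flat quads. Then
\begin{equation}\label{eq:charge}
\sum_v c(v)=|\mathcal F|=\sum_vb(v).
\end{equation}
We claim that \emph{$c(v)\ge b(v)$ for each $v$, and that if $c(v)=b(v)>0$, then all quads at $v$ are flat.}

\smallskip\noindent\emph{Proof of the claim.}
Let $Y=\lim Y^v/\|Y^v\|$. Then $Y\ne0$, $L_v(Y)=0$, and $Y_j=|Y_j|e^{i\psi_j}$. Here $\psi_j=\alpha_{a_1}+\dots+\alpha_{a_j}$, extended by $\psi_{j+d}=\psi_j+\pi n_v$.

The indices $j$ with $Y_j\ne0$ cut the cyclic sequence of sectors at $v$ into \emph{blocks}: two consecutive such indices $j<j'$ give the block $a_{j+1},\dots,a_{j'}$, of \emph{width} $\psi_{j'}-\psi_j$. The widths add up to $\pi n_v$. The quotient $Y^v_j/Y^v_{j-1}$ equals $r_{a_j}$, up to the convergent positive factor $e^{-\mu_v}$ when $j=d$. This has two consequences.
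\begin{itemize}
\item In a block with at least two sectors, the first ratio tends to $0$ and the last one to $\infty$. Such a \emph{long} block has charge at least $1$.
\item In a block with one sector, the ratio has a finite non-zero limit. If the quad is flat, the width and charge are $(0,0)$ or $(\pi,1)$. Otherwise the width lies in $(0,\pi)$ and the charge is $0$.
\end{itemize}

For $\gamma\in\R$, the real sequence $y_j=\Im(e^{-i\gamma}Y_j)=|Y_j|\sin(\psi_j-\gamma)$ lies in $\ker L_v$. Its non-zero terms have constant sign as long as $\psi_j$ stays in one interval $I_l=(\gamma+l\pi,\gamma+(l+1)\pi)$, and there are $n_v$ such intervals per period. Since $\psi_j$ is non-decreasing and $L_v$ is oscillating, either $y=0$, or every $I_l$ contains some $\psi_j$ with $Y_j\ne0$.

Taking $\gamma$ generic, we see that no block has width greater than $\pi$. If a block has width $\pi$, take for $\gamma$ its initial value $\psi_j$. Then $y=0$, so all widths are $0$ or $\pi$. This leaves two cases.

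Suppose first that all widths are less than $\pi$. A block with one sector contributes nothing to $b(v)$ or $c(v)$. A long block contributes less than $1$ to $b(v)$, and at least $1$ to $c(v)$. So either $c(v)>b(v)$ or $c(v)=b(v)=0$.

Suppose next that all widths are $0$ or $\pi$. Then $n_v$ blocks have width $\pi$, and each of them has charge at least $1$. Hence $c(v)\ge n_v\ge b(v)$. If $b(v)=n_v$, then all quads at $v$ are flat, since the sectors of the other quads have $\alpha_a>0$. This proves the claim.

\smallskip\noindent\emph{Conclusion.}
By~\eqref{eq:charge} and the claim, $c(v)=b(v)$ for all $v$. The set $U=\{v:c(v)>0\}$ is non-empty. It satisfies $N(U)\subset\mathcal F$, so $U\ne\Lambda$ and $b(v)=n_v$ on $U$. Therefore $n(U)=|\mathcal F|\ge|N(U)|$, which contradicts admissibility.
\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
A realisation gives an angle structure, so admissibility is necessary.

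Let $n$ be admissible, let $\theta^1$ correspond to $x$, and fix $z_0\in\dd$ and $q\in\HH$. By Lemmas~\ref{lem:angle} and~\ref{lem:shape}, there are $\theta^0$ and $p^0$ for which $(\arg r_a)_a$ is an angle structure. Put $\mu_v^0=\sum_{v(a)=v}\log|r_a|$ for these values; then $\sum_v\mu_v^0=0$. Lemma~\ref{lem:sturm} gives oscillating maps $L_v$ such that $(\theta^0,\mu^0,p^0)$ solves~\eqref{eq:sys}. We keep these maps fixed.

For $t\in[0,1]$, consider~\eqref{eq:sys} with $\theta=(1-t)\theta^0+t\theta^1$ and $\mu=(1-t)\mu^0$, together with the equation $p_{z_0}=(1-t)p^0_{z_0}+tq$. By Lemma~\ref{lem:shape}, the sum of the logarithmic equations holds identically, so we may drop one of them. There remain
\[
(|\Lambda|-1)+\sum_v(n_v-1)+1=|\dd|
\]
equations. Write them as $\Phi_t(p)=0$, where $\Phi_t\colon\HH^\dd\to\C^{|\dd|}$ is holomorphic and depends continuously on $t$.

By Proposition~\ref{prop:compact}, the zeros of all the $\Phi_t$ lie in one compact subset of $\HH^\dd$. Let $\Omega$ be a relatively compact open neighbourhood of this set. The Brouwer degree $\deg(\Phi_t,\Omega,0)$ is then independent of $t$. The zero set of $\Phi_0$ is a compact analytic subset of an open set of $\C^\dd$, so it is finite. It contains $p^0$, and an isolated zero of a holomorphic map has local degree at least $1$. So the degree is positive, and $\Phi_1$ has a zero. This zero is a realisation of $(\G,x)$ with $p_{z_0}=q$.

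The realisations are cut out by $|\Lambda|-1$ holomorphic equations, so their local dimension is at least $|\dd|-|\Lambda|+1=2g-1$. Now take any realisation as the point $p^0$ above, so that $\theta^0=\theta^1$ and $\mu^0=0$. As $\Phi_0^{-1}(0)$ is finite, $p^0$ becomes isolated after imposing $\sum_v(n_v-1)+1=2g-1$ further equations. So the local dimension is exactly $2g-1$.
\end{proof}

\section{Existence of admissible cone angles}
\label{sec:comb}

It remains to decide where the cone points should go. This question is purely combinatorial, and its difficulty lies in making all the $n_v$ odd. We recast it as an orientation problem, find a partial solution, and show that a partial solution can always be improved.

\begin{theorem}\label{thm:comb}
Every non-separable surface graph of genus $g\ge1$ has an admissible family $n$.
\end{theorem}

\subsection{Markings}

A \emph{marking} chooses a vertex of each quad, called its \emph{head}. It is \emph{odd} if every vertex $v$ is the head of an odd number $n_v$ of quads. Draw an arrow from the head of each quad to each of its other vertices. A \emph{root} is a vertex that can be reached from every vertex by following arrows.

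For $U\subset\Lambda$, the difference $|N(U)|-n(U)$ counts the quads that meet $U$ and have their head outside $U$. If all vertices are roots, an arrow enters every $U$ with $\emptyset\neq U\subsetneq\Lambda$. So \emph{an odd marking in which all vertices are roots gives an admissible family}.

\begin{lemma}\label{lem:start}
If $g\ge1$, there is an odd marking with at least one root.
\end{lemma}

\begin{proof}
Take a spanning tree $\tau$ of $\G$, and delete from $\G^*$ the edges dual to $\tau$. The remaining graph is cellularly embedded in $\SI$ with one face. By Xuong's theorem~\cite{Xu}, such a graph has a spanning tree $\tau^*$ whose $2g$ complementary edges can be split into pairs of edges sharing a vertex. Let $z,z'$ be the quads of one pair, $u$ their common dual vertex, and $u'$ a primal vertex of $z'$.

Give $z$ the head $u$, and $z'$ the head $u'$. Give the two quads of each other pair their common vertex as head. For an edge of $\tau$ (resp.\ $\tau^*$), take as head its endpoint farther from $u'$ (resp.\ $u$) in the tree. This marking is odd. Every dual vertex reaches $u$, every primal vertex reaches $u'$, and there is an arrow from $u'$ to $u$.
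\end{proof}

\subsection{Orientations with prescribed parities}

We shall use the theorem of Kir\'aly and Szab\'o~\cite{KS} on parity constrained orientations of hypergraphs. We state it combined with the corresponding result without parities, due to Frank, Kir\'aly and Kir\'aly~\cite{FKK}.

Consider a finite hypergraph with vertex set $V$, a set $U\subset V$, and a function $h\colon2^V\to\Z_{\ge0}$ such that $h(\emptyset)=h(V)=0$ and
\begin{equation}\label{eq:super}
h(X)+h(X')\le h(X\cap X')+h(X\cup X')\qquad\text{whenever }X\cap X'\neq\emptyset.
\end{equation}
Let $i(X)$ be the number of hyperedges contained in $X$. Let $h^+(X)$ be the element of $\{h(X),h(X)+1\}$ congruent to $i(X)+|X\cap U|$ modulo $2$. A hyperedge is \emph{split} by a partition of $V$ if it is contained in no part.

\begin{theorem}[\cite{FKK,KS}]\label{thm:KS}
The following are equivalent.
\begin{enumerate}
\item[(1)] One can choose a head in each hyperedge so that the vertices that are heads an odd number of times are exactly those of $U$, and each $X\subset V$ contains the heads of at least $h(X)$ hyperedges not contained in $X$.
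\item[(2)] Every partition $\mathcal P$ of $V$ splits at least $\sum_{X\in\mathcal P}h^+(X)$ hyperedges.
\end{enumerate}
\end{theorem}

\subsection{Enlarging the set of roots}

Theorem~\ref{thm:comb} follows from Lemma~\ref{lem:start} by repeated use of the next lemma. Note that if $\G$ is non-separable, no set of quads has a boundary (modulo $2$) consisting of exactly two edges.

\begin{lemma}
Let $\G$ be non-separable. If the set $R$ of roots of an odd marking is neither empty nor $\Lambda$, then some odd marking has more roots.
\end{lemma}

\begin{proof}
\emph{Step 1: a surface with boundary.}
A quad with head in $R$ has all its vertices in $R$. Let $U$ be a class of $\Lambda\setminus R$ for the equivalence relation generated by lying on a common quad. The quads of $N(U)$ have their vertices in $U\cup R$ and their heads in $U$. Hence $|N(U)|\equiv|U|\pmod2$.

Glue the quads of $N(U)$ as in $\SI$, but only along the edges with an endpoint in $U$. This gives a compact connected oriented surface $M$. Its boundary is non-empty, because the quads with head in $R$ are missing. Its vertex set is $U\sqcup A$, where each vertex of $A$ lies over a vertex of $R$. Every interior edge of $M$ has an endpoint in $U$, and every boundary edge has both endpoints in $A$. Some vertices of $A$ may be interior.

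We view the quads of $M$ as hyperedges on $U\sqcup A$. For a vertex $w\in\partial M$, set $h(X)=1$ if $\emptyset\ne X\subset U$ or $X=\{w\}$, and $h(X)=0$ otherwise. This function satisfies~\eqref{eq:super}. Call $w$ \emph{good} if condition (1) of Theorem~\ref{thm:KS} holds for it.

If $w$ is good, use these new heads on $N(U)$ and keep all the others. The new marking is odd. The arrows inside $R$ are unchanged, and so are the paths to $R$ from the other classes. Every vertex of $U$ still reaches $R$, since an arrow leaves each non-empty subset of $U$. So the vertices of $R$ are still roots. Moreover, the image of $w$ is now the head of a quad meeting $U$, which creates a new root. It therefore suffices to find a good vertex.

\smallskip\noindent\emph{Step 2: the partition given by a bad vertex.}
Suppose that $w\in\partial M$ is not good. Among the partitions violating (2), choose one with the most parts, and let $s$ be the number of split quads.

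For the original marking, the number of split quads with head in a part $X$ is congruent to $i(X)+|X\cap U|$. It is at least $h(X)$, hence at least $h^+(X)$, unless $X=\{w\}$. So $\{w\}$ must be a part. Also, $\sum_Xh^+(X)\equiv|N(U)|-s+|U|\equiv s\pmod 2$, so $s\le\sum_Xh^+(X)-2$.

Call a part \emph{large} if it is not a singleton, and let $K_X$ be the union of the closed quads contained in a large part $X$. If $X=X'\sqcup X''$ with $i(X)=i(X')+i(X'')$, then $h^+(X')+h^+(X'')\ge h^+(X)$. By maximality, $K_X$ is therefore connected and has vertex set $X$.

Let $t_1$, $t_2$ and $t_3$ be the numbers of singleton parts in $U$, of large parts contained in $U$, and of large parts meeting $A$. Their values of $h^+$ are at most $1$, $2$ and $1$ respectively. We have $h^+(\{w\})=2$, and $h^+=0$ on the other singletons in $A$. Thus
\begin{equation}\label{eq:few}
s\le t_1+2t_2+t_3.
\end{equation}

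\smallskip\noindent\emph{Step 3: Euler's formula.}
Let $Z=\partial M\cup A\cup\bigcup_XK_X$. It has $t_2$ components disjoint from $A$; let $\kappa$ be the number of the others. The open surface $M\setminus Z$ consists of the $s$ split quads, $t_1$ vertices, and some number $s'$ of edges. Suppose that it has $o$ components, of total genus $g'$, with $\nu$ boundary walks $\gamma$ in all, of lengths $2\ell_\gamma$. An isolated vertex of $Z$ counts as a walk of length $0$. Counting sides and using Euler's formula, we get
\[
4s=2s'+2\sum_\gamma\ell_\gamma,\qquad t_1-s'+s=2o-2g'-\nu.
\]
Let $\mathcal G$ be the graph whose nodes are the components of $Z$ and of $M\setminus Z$, with one edge for each boundary walk. It is connected, so $\nu=o+\kappa+t_2-1+\beta$, where $\beta\ge0$ is its cycle rank. Eliminating $s'$, $o$ and $\nu$ turns~\eqref{eq:few} into
\begin{equation}\label{eq:euler}
\sum_\gamma(\ell_\gamma-1)+2(\kappa-1)+2\beta+2g'\le t_3.
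\end{equation}

An edge of a boundary walk is either an edge of $\partial M$, which we then call a \emph{link}, or an interior edge between a split quad and some $K_X$. No edge is used twice. In a walk containing a link, call each maximal non-empty sequence of non-links a \emph{run}. A run lies in a single $K_X$. It joins vertices of $A$ along interior edges, so it has length at least $2$. A walk with $k\ge1$ links and $j$ runs thus has $2\ell_\gamma\ge2j+k$. Hence $\ell_\gamma-1\ge j$, with strict inequality if $k\ge3$. A walk without links has $\ell_\gamma-1\ge0$, unless it is an isolated vertex.

Let $X$ be a large part meeting $A$. If $K_X$ is not a component of $Z$, some link ends at a vertex of $X$. Turning around this vertex from the link, we pass through split quads until we meet $K_X$. So $K_X$ contains a run. Now consider the components of $Z$ that meet $A$ and are either an isolated vertex or some $K_X$. There are at most $\kappa-1$ of them, since the component of $w$ is of neither kind. Altogether,
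\[
\sum_\gamma(\ell_\gamma-1)\ge t_3-(\kappa-1).
\]
Comparing this with~\eqref{eq:euler} gives $\kappa=1$ and $\beta=g'=0$. It also shows that each walk has at most two links, and exactly $\ell_\gamma-1$ runs.

\smallskip\noindent\emph{Step 4: the neighbourhood of a bad vertex.}
All quads at $w$ are split. So the two edges of $\partial M$ at $w$ are consecutive links of one walk $\gamma$, which bounds a component $D$ of $M\setminus Z$. This walk has no other link, and hence at most one run.

Suppose that $D$ has another boundary walk. Since $\mathcal G$ is a tree and $\kappa=1$, that walk lies on some $K_X$ with $X\subset U$, and so has length $2$. It is a bridge of $\mathcal G$, so it bounds a set of quads that does not meet $\partial M$. This contradicts non-separability. Hence $D$ is an open disc.

If $\gamma$ had no run, $M$ would be a disc with two boundary edges. The boundary of $N(U)$ in $\SI$ is not empty, so it would consist of two edges, which is again impossible. Thus $\gamma$ has length $4$. We have proved the following: \emph{if $w$ is not good, there is an open disc $D$ containing all interior edges at $w$, bounded by a walk $(w_-,w,w_+,u)$ with four distinct edges, where $w_\pm$ are the neighbours of $w$ along $\partial M$ and $u\in U$.}

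\smallskip\noindent\emph{Step 5: two neighbours cannot both be bad.}
Suppose that neither $w$ nor $w_+$ is good. Step 4 applied to $w_+$ gives a walk $(w,w_+,w',u')$ with $w'\in A$ and $u'\in U$. The edge $wu'$ lies in $D$. The vertex $u'$ has the same type, primal or dual, as $w_\pm$, and it is not in $A$. So it is not on $\gamma$, and lies in $D$. The edge $u'w'$ then lies in $D$ too, and $w'$ is a vertex of $\gamma$ that belongs to $A$ and has the type of $w$. Hence $w'=w$.

We have found two distinct edges from $u'$ to $w$ inside the disc $D$, whose boundary visits $w$ only once. They bound a set of quads, which contradicts non-separability. So $w$ or $w_+$ is good.
\end{proof}

\section{S-holomorphicity and the Dirac operator}
\label{sec:dirac}

We now compare the Kasteleyn and $\bar\partial$-operators of a realisation, and deduce the main theorem. The last subsection examines the hypotheses.

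\subsection{Kasteleyn versus Dirac operators}

Fix a realisation and charts $\zeta_t$. If the triangle $t$ has primal vertex $v$ and dual vertex $v^*$, choose a square root $\eta_t$ of $\zeta_t(v)-\zeta_t(v^*)$. The following statement extends~\cite[Proposition~3.6]{Ci2}. Its planar counterpart is found in~\cite{Ch2,KLRR}.

\begin{proposition}\label{prop:gauge}
For each Kasteleyn orientation $\omega$, the formula
\begin{equation}\label{eq:phi}
\varphi_\omega(\eps)=\frac{\omega(\eps)\,y_\eps\,\eta_w\eta_b}{\int_{\eps^*}d\zeta_w},\qquad\eps=(w,b),
\end{equation}
defines a discrete spin structure, and each discrete spin structure arises from exactly one $\omega$. For all $f\in\C^B$,
\begin{equation}\label{eq:conj}
(\bar\partial^{\varphi_\omega}f)(w)=\frac{\eta_w}{2i\operatorname{Area}\zeta_w(w)}\,\big(K^\omega(\eta f)\big)(w).
\end{equation}
\end{proposition}

\begin{proof}
Extend the chart $\zeta_w$ across $\eps^*$ to $b$. In this chart, the side of $b$ that belongs to $Q$ is the vector $\eta_b^2\,d\zeta_w/d\zeta_b$. We have
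\[
\Big(\int_{\eps^*}d\zeta_w\Big)^2=y_\eps^2\,\eta_w^2\,\eta_b^2\,\frac{d\zeta_w}{d\zeta_b}.
\]
This is immediate if $\eps^*$ is an edge of $Q$, and it is~\eqref{eq:spoke} otherwise. Hence $\varphi_\omega(\eps)^2=d\zeta_b/d\zeta_w$.

Consider the face of $C_\G$ around a vertex $P$ of the triangulation. Let $w_1,\dots,w_m$ be its white triangles, with angles $\gamma_1,\dots,\gamma_m$ at $P$. Let $\eps_j$ and $\eps'_j$ be the edges at $w_j$ whose dual sides start and end at $P$, respectively. The product of $\varphi_\omega$ around the face, in one direction, is $\Pi=\prod_j\varphi_\omega(\eps_j)/\varphi_\omega(\eps'_j)$. The charts close up around $P$, so $\Pi^2=1$.

In $\Pi$, the factors $\eta$ cancel and the signs $\omega$ multiply to $(-1)^{m+1}$. Each quotient $\int_{(\eps'_j)^*}d\zeta_{w_j}\big/\int_{\eps_j^*}d\zeta_{w_j}$ is a positive multiple of $-e^{i\gamma_j}$. So $\Pi$ is a positive multiple of $-e^{i(\gamma_1+\dots+\gamma_m)}$. If $P$ is the centre of a quad, the sum of the $\gamma_j$ is $(\pi-\alpha_2-\alpha_3)+(\pi-\alpha_4-\alpha_1)=\pi$. If $P=v\in\Lambda$, each sector is bisected into a black and a white angle, and the sum is $\pi n_v$. As $n_v$ is odd, $\Pi>0$ in both cases. Thus $\Pi=1$.

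Two discrete spin structures differ by a $\{\pm1\}$-valued cocycle, and so do two Kasteleyn orientations. Since $\varphi_\omega/\omega$ does not depend on $\omega$, the correspondence is bijective. Finally, \eqref{eq:conj} follows by substituting~\eqref{eq:phi} into the definition of $\bar\partial^{\varphi_\omega}$.
\end{proof}

\subsection{The criteria for arbitrary weights}

With $S$ and $T$ as in Theorem~\ref{thm:cim}, define $T'\colon\C^\dd\to\C^B$ by $(T'F)(b)=\eta_b^{-1}(TF)(b)$. This map is $\R$-linear and injective.

\begin{theorem}\label{thm:main}
Let $\G\subset\SI$ be non-separable with $g\ge1$, or more generally any surface graph with an admissible family. For every $x\in(0,1)^{E(\G)}$, the weighted graph $(\G,x)$ has a realisation, with at most $g-1$ cone points. For any realisation, any spin structure with corresponding Kasteleyn orientation $\omega$, and any $F\in\C^\dd$, the following are equivalent:
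\begin{enumerate}
\item[(i)] $e^{i\pi/4}F$ is s-holomorphic;
\item[(ii)] $\KW(SF)=0$;
\item[(iii)] $K^\omega(TF)=0$;
\item[(iv)] $\bar\partial^{\varphi_\omega}(T'F)=0$.
\end{enumerate}
If $s\mathcal O$ denotes the real vector space of such $F$, then $\ker\bar\partial^{\varphi_\omega}=T'(s\mathcal O)\oplus i\,T'(s\mathcal O)$.
\end{theorem}

\begin{proof}
The realisation is given by Theorems~\ref{thm:comb} and~\ref{thm:real}, and~\eqref{eq:GB} bounds the number of cone points. Conditions (i)--(iii) are equivalent by Theorem~\ref{thm:cim}, and (iii) is equivalent to (iv) by~\eqref{eq:conj}. Since $K^\omega$ is real and $T$ maps onto $\R^B$, we have $\ker K^\omega=T(s\mathcal O)\oplus i\,T(s\mathcal O)$. This gives the last statement.
\end{proof}

\subsection{On the hypotheses}

Call a realisation \emph{Euclidean} if the charts can be chosen so that all transition maps are isometries.

\begin{proposition}\label{prop:sharp}
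Let $(\G,x)\subset\SI$ be a weighted surface graph of maximal degree $\Delta$.
\begin{enumerate}
\item[(1)] If $g=0$, or if a cycle of length two in $Q$ bounds a disc, there is no realisation.
\item[(2)] If $(\Delta-1)\max_ex_e<1$, no realisation is Euclidean.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $g=0$ is excluded by~\eqref{eq:GB}. If a cycle of length two bounds a disc made of $m$ quads, then Euler's formula shows that the set $U$ of its interior vertices has $m$ elements. So $n(U)\ge m\ge|N(U)|$, and no family is admissible.

For a Euclidean realisation, we may assume that $\varphi_\omega$ has modulus $1$. The sides of each white triangle add up to zero, so~\eqref{eq:phi} shows that $(\eta_b)_{b\in B}$ lies in the kernel of $K^{\omega,1/\varphi_\omega}$. By Theorem~\ref{thm:cim}, $\KW^\chi$ is singular for some cocycle $\chi$ of modulus $1$. But the absolute row sums of $I-\KW^\chi$ are at most $(\Delta-1)\max_ex_e$, so this number is at least $1$.
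\end{proof}

Similarities are thus unavoidable for tilings by tangential quadrilaterals. They are harmless for criterion (iv), because the $\bar\partial$-operator on spinors depends only on the complex structure. We have not decided whether, for $g\ge2$ and arbitrary weights, a Euclidean surface can be recovered by allowing t-embeddings of $C_\G$ that do not come from tangential quadrilaterals, as is done on the torus in~\cite{KLRR}.

\end{document}
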